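# Convergent expansions and lifetimes of every order for high-contrast elastic resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Sini showed that the subwavelength resonances of one isotropic elastic inclusion of contrast $1/\tau$ have widths of order $\tau$ or $\tau^2$. We treat any number $N$ of Lipschitz, heterogeneous, anisotropic inclusions in an anisotropic host, with no nondegeneracy assumption. All $12N$ subwavelength resonances are simple poles. They and their resonant states are convergent power series in $\sqrt\tau$, and each width is of exact order $\tau^m$ for a positive integer $m$. At least six of the $6N$ exponents are at most $2$, which gives the dichotomy when $N=1$. For every $N\ge2$ every exponent occurs, and the seventh smallest exponent can be any prescribed $m\geq 3$.

## 1. Introduction

### 1.1 Setting

Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz open set whose $N$ components have disjoint closures. Assume that $E=\mathbb R^3\setminus\overline\Omega$ is connected.

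An elasticity tensor is a real symmetric positive definite operator on symmetric $3\times3$ matrices. The host has a constant tensor $C_0$ and density normalised to $1$. On $\Omega$, let $C_1(x)$ and $\rho_1(x)$ be a measurable tensor and density, both bounded and uniformly positive. Put
$$
(C_\tau,\rho_\tau)=\tau^{-1}(C_1,\rho_1)\ \text{ in }\Omega,\qquad (C_\tau,\rho_\tau)=(C_0,1)\ \text{ in }E .
$$
Let $\mathbb Du$ be the symmetric gradient, $L_\tau=-\operatorname{div}C_\tau\mathbb D$, and
$$
R_\tau(z)=(\rho_\tau^{-1}L_\tau-z^2)^{-1},\qquad \operatorname{Im}z>0 .
$$
We show below that $R_\tau(z):L^2_{\rm comp}\to H^1_{\rm loc}$ continues meromorphically to a $\tau$-independent neighbourhood of $\mathbb R$. Its poles are the *resonances*, and $-\operatorname{Im}z$ is the *width* of a resonance $z$.

All fields take values in $\mathbb C^3$. **All pairings are bilinear**, and $T$ as a superscript denotes the transpose. Write
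$$
(U,U')=\int_\Omega\rho_1\,U\cdot U',\qquad a_0(u,v)=\int_{\mathbb R^3}C_0\mathbb Du:\mathbb Dv .
$$
Let $\dot H^1$ be the completion of $C_c^\infty(\mathbb R^3)$ in the norm $\|\nabla u\|_{L^2}$. For real $U\in H^1(\Omega)$ define
$$
\operatorname{Cap}_\Omega(U)=\min\{a_0(u,u):u\in\dot H^1\text{ real},\ u|_\Omega=U\}.
$$
Let $\mathcal R$ be the $6N$-dimensional space of fields that are rigid motions on each component, with the product $(\cdot,\cdot)$. The *capacitance matrix* $K_0$ is the real positive definite operator on $\mathcal R$ with quadratic form $\operatorname{Cap}_\Omega$.

Finally, let $A(\xi)$ be the symbol of $L_0:=-\operatorname{div}C_0\mathbb D$. For $\theta\in\mathbb S^2$ put $S=S(\theta)=A(\theta)^{-1/2}$. This matrix is positive definite, smooth and even in $\theta$.

### 1.2 Previous results

Li and Sini [LS, Theorems 3.1–3.3] treat one $C^{1,1}$ inclusion, with homogeneous isotropic materials. They find at most $12$ resonances near $0$ and expand them with error $o(\tau)$, or $o(\tau^2)$ in an exceptional case. They prove that the widths are of order $\tau$ or $\tau^2$. Near nonzero Neumann frequencies they obtain widths of order $\tau$. They also give leading-order resolvent asymptotics, and they note that multiplicities obstruct Kato-type perturbation arguments.

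Gao [G] treats $N$ homogeneous isotropic $C^{2,\alpha}$ inclusions. For real frequencies of order $\sqrt\tau$, he shows that the cutoff resolvent norm is comparable to the norm of the inverse of a $6N\times6N$ matrix. A simple eigenvalue of $K_0$ gives a width of order $\tau$ if its mode exerts a nonzero total force. It gives a width of order $\tau^2$ if the force vanishes and a second radiation form is assumed positive. The corresponding resolvent peaks have orders $\tau^{-3/2}$ and $\tau^{-5/2}$. For an eigenvalue of multiplicity $n$, at least $n-3$ poles have no imaginary term of order $\tau$.

In the scalar acoustic problem, Feppon and Ammari [FA] prove analyticity in $\sqrt\tau$, assuming that the capacitance eigenvalues are simple. Scalar clusters at nonzero frequencies are treated in [ALLSU].

### 1.3 Results

**Theorem 1.** There are $\delta,\varepsilon_0>0$ and holomorphic functions $z_j(\varepsilon)\in\mathbb C$ and $u_j(\varepsilon)\in H^1_{\rm loc}$, for $|\varepsilon|<\varepsilon_0$ and $1\le j\le 6N$, with the following properties. For $0<\tau<\varepsilon_0^2$ write $z_j^\pm=z_j(\pm\sqrt\tau)$ and $u_j^\pm=u_j(\pm\sqrt\tau)$.

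**(a)** The resonances in $|z|\le\delta$, with multiplicity, are exactly the $12N$ numbers $z_j^\pm$, and $u_j^\pm$ are corresponding resonant states. The fields $e_j=u_j(0)|_\Omega$ form a real orthonormal basis of $\mathcal R$, and $K_0e_j=\omega_j^2e_j$ with $\omega_j>0$.

**(b)** There are integers $m_j\ge1$ and convergent real power series $\alpha_j,\beta_j$, with $\alpha_j(0)=\omega_j$ and $\beta_j(0)>0$, such that
$$
z_j^\pm=\pm\sqrt\tau\,\alpha_j(\tau)-i\,\tau^{m_j}\beta_j(\tau).
$$

**(c)** All these poles are simple. For $|z|\le\delta$,
$$
R_\tau(z)f=\sum_{j,\pm}\frac{u_j^\pm\ \int\tau\rho_\tau\,u_j^\pm\cdot f}{2z_j^\pm\,(z_j^\pm-z)}+\mathcal H(z,\tau)f ,
$$
where $\mathcal H:L^2_{\rm comp}\to H^1_{\rm loc}$ is jointly holomorphic on $\{|z|<2\delta,\ |\tau|<\varepsilon_0^2\}$.

**(d)** In the operator norm of $L^2(\Omega,\rho_1dx)$, uniformly for $|z|\le\delta$ and small $\tau$,
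$$
\|1_\Omega R_\tau(z)1_\Omega\|=\frac{1+O(\tau+|z|)}{\min_j|z-z_j^+|\,|z-z_j^-|}.
$$
In particular,
$$
\sup_{-\delta\le k\le\delta}\|1_\Omega R_\tau(k)1_\Omega\|=\frac{1+O(\sqrt\tau)}{\min_j\ 2\omega_j\beta_j(0)\,\tau^{m_j+1/2}} .
$$

Formula (13) below identifies $m_j$ and $\beta_j(0)$. Number the branches so that $m_1\le\dots\le m_{6N}$.

**Theorem 2.**

**(a)** Always $m_1=m_2=m_3=1$ and $m_6\le2$. Moreover, $m_j=1$ if and only if $p_j:=\int_\Omega\rho_1e_j\neq0$, and then
$$
\beta_j(0)=\frac{\omega_j^4}{32\pi^2}\int_{\mathbb S^2}p_j\cdot S(\theta)^3p_j\,d\theta .
$$

In (b) and (c), fix any homogeneous isotropic host and any one homogeneous isotropic inclusion material.

**(b)** If $\Omega=-\Omega$, at least three exponents equal $2$. If $\Omega$ consists of two balls of equal radius, at any positive distance, some exponent equals $3$.

**(c)** For every $N\ge2$ and every $m\ge3$ there is a union of $N$ congruent smooth solid tori for which $m_7=m$.

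Thus the set of exponents that occur is $\{1,2\}$ for $N=1$, and it is the set of all positive integers for each $N\ge2$. A ball has exponents $(1,1,1,2,2,2)$, so the bounds in (a) cannot be lowered. By (c), the remaining $6N-6$ exponents can all be arbitrarily large at once.

Call $z_0\in\mathbb R$ a *Neumann frequency* if $-\operatorname{div}C_1\mathbb DU=z_0^2\rho_1U$ has a nonzero traction-free solution in $\Omega$. The next theorem extends [LS, Theorems 3.1 and 3.2] to the present setting.

**Theorem 3.** Each compact real interval has a complex neighbourhood in which the resonances accumulate, as $\tau\to0$, only at Neumann frequencies.

Let $z_0\ne0$ be a Neumann frequency with eigenspace $\mathcal N$. Put $n=\dim\mathcal N$ and $n_0=\dim(\mathcal N\cap H^1_0(\Omega))$. For small $\tau$ there are exactly $n$ resonances near $z_0$, with multiplicity. Of these, $n_0$ equal $z_0$. The others are convergent Puiseux series
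$$
z_0+c\,\tau+O(\tau^{1+1/n}),\qquad \operatorname{Im}c<0 .
$$
If $C_1$ and $\rho_1$ are constant on each component, then $n_0=0$.

To my knowledge, the analyticity and simplicity of poles in Theorem 1, without assumptions on $K_0$, are new even in the setting of [LS]. The same applies to the existence of an integer exponent for every branch of a cluster, and to the realisation of all exact orders $m\ge3$.

The main idea is that the reduced problem becomes real symmetric when $\sqrt\tau$ is *imaginary*, that is, at negative contrast. Rellich's theorem applies there, whatever the multiplicities. The resulting power series can then be evaluated at real $\sqrt\tau$.

Besides Korn's inequalities, elliptic regularity and analytic Fredholm theory, we use two classical theorems.

* **Rellich's theorem** [K, Ch. II, §6]. A real-analytic one-parameter family of real symmetric matrices has, locally, real-analytic eigenvalues and a real-analytic real orthonormal eigenbasis.
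* **The Radon transform** [H, Ch. I]. For a Schwartz function $v$ on $\mathbb R^3$ put $\tilde v(\theta,t)=\int_{\theta\cdot x=t}v$. Then $v(x)=-\frac1{8\pi^2}\int_{\mathbb S^2}\partial_t^2\tilde v(\theta,\theta\cdot x)\,d\theta$. If $\tilde v=0$ for $|t|>a$, then $v=0$ for $|x|>a$.

## 2. The free resolvent

Let $R_0(z)=(L_0-z^2)^{-1}$ for $\operatorname{Im}z>0$. Let $R_0(0):H^{-1}_{\rm comp}\to\dot H^1$ be the Fourier multiplier $A(\xi)^{-1}$. Define the far-field map, with values in $L^2(\mathbb S^2)$, by
$$
F(z)\phi(\theta)=\frac1{4\pi}S^{3/2}\int e^{-iz(\theta\cdot x)S}\phi(x)\,dx .
$$
The plane-wave representation in the next lemma goes back to Wang and Achenbach [WA].

**Lemma 4.** $R_0(z)$ extends to an entire family $H^{-1}_{\rm comp}\to H^1_{\rm loc}$, and $R_0(z)-R_0(0)$ maps continuously into $H^3_{\rm loc}$. One has $R_0(z)^T=R_0(z)$ and $\overline{R_0(z)}=R_0(-\bar z)$. For real $k$,
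$$
\operatorname{Im}\langle R_0(k)\phi,\bar\phi\rangle=k\,\|F(k)\phi\|^2. \tag{1}
$$

*Proof.* Let $f\in C_c^\infty$. Fourier inversion in polar coordinates gives
$$
R_0(0)f(x)=\frac1{8\pi^2}\int_{\mathbb S^2}S^2\tilde f(\theta,\theta\cdot x)\,d\theta. \tag{2}
$$
For $\operatorname{Im}z>0$ the field $R_0(z)f$ is Schwartz. Its Radon transform $w$ solves $-A(\theta)\partial_t^2w-z^2w=\tilde f$. Hence
$$
w(\theta,t)=\frac{i}{2z}S\int e^{iz|t-t'|S}\tilde f(\theta,t')\,dt',\qquad
R_0(z)f(x)=-\frac1{8\pi^2}\int_{\mathbb S^2}\partial_t^2w(\theta,\theta\cdot x)\,d\theta. \tag{3}
$$
Since $-\partial_t^2w=S^2(\tilde f+z^2w)$, we obtain
$$
R_0(z)f=R_0(0)f+g_z*f,\qquad g_z(x)=\frac{iz}{16\pi^2}\int_{\mathbb S^2}S^3e^{iz|\theta\cdot x|S}\,d\theta .
$$
The kernel $g_z$ is entire in $z$ and locally bounded in $(x,z)$. So $R_0(z):L^2_{\rm comp}\to L^2_{\rm loc}$ is entire.

By continuation, $(L_0-z^2)R_0(z)=I$, and so $L_0(g_z*f)=z^2R_0(z)f$. Elliptic regularity shows that convolution with $g_z$ is an entire family $L^2_{\rm comp}\to H^4_{\rm loc}$. It commutes with derivatives, so it is also an entire family $H^{-1}_{\rm comp}\to H^3_{\rm loc}$.

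The two symmetries are read off from $g_z$. Finally, since $S$ is even,
$$
\frac{g_k-g_{-k}}{2i}(x-y)=\frac{k}{16\pi^2}\int_{\mathbb S^2}e^{ik(\theta\cdot x)S}S^3e^{-ik(\theta\cdot y)S}\,d\theta ,
$$
which gives (1). ∎

**Lemma 5.** Let $k\in\mathbb R\setminus\{0\}$ and let $\phi\in H^{-1}$ be supported in $\overline\Omega$. If $F(k)\phi=0$, then $R_0(k)\phi=0$ in $E$.

*Proof.* Choose $a$ with $\overline\Omega\subset\{|x|<a\}$. Let $f$ be a mollification of $\phi$ supported in this ball. Mollification multiplies $F(k)\phi(\theta)$ by a function of $S(\theta)$, so $F(k)f=0$.

Formula (3) holds at $z=k$ by continuation. For $t>a$ it gives
$$
w(\theta,t)=\frac i{2k}Se^{iktS}\int e^{-ikt'S}\tilde f(\theta,t')\,dt'=0 .
$$
Since $w(-\theta,-t)=w(\theta,t)$, the smooth function $w$ vanishes for $|t|>a$.

Let $\hat w(\theta,\sigma)$ be its Fourier transform in $t$, and put $h(\sigma\theta)=\hat w(\theta,\sigma)$. Then $h$ is well defined and smooth on $\mathbb R^3\setminus\{0\}$, and it decreases rapidly at infinity with all derivatives. It satisfies $(A(\xi)-k^2)h=\hat f$. As $k\ne0$, it extends smoothly across $0$.

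So $h$ is the Fourier transform of a Schwartz field $v$, and $\tilde v=w$. By the inversion formula and (3), $v=R_0(k)f$. By the support theorem, $v=0$ for $|x|>a$.

Removing the mollifier gives $R_0(k)\phi=0$ for $|x|>a$. This field is real-analytic on the connected set $E$, so it vanishes there. ∎

## 3. Reduction to a matrix

### 3.1 Reduction to $\Omega$

Let $X=H^1(\Omega)$, and let $r$ be restriction to $\Omega$. Through $r^T$ we regard elements of the dual $X'$ as $H^{-1}$ distributions supported in $\overline\Omega$. Put
$$
V(z)=rR_0(z)r^T:X'\to X .
$$

*The operator $V(k)$ is invertible for every real $k$.* For $v=R_0(0)\phi$ we have $\langle V(0)\phi,\bar\phi\rangle=a_0(v,\bar v)\ge c\|\phi\|_{X'}^2$, because $X$ has a bounded extension operator. So $V(0)$ is invertible. By Lemma 4, $V(z)-V(0)$ is compact, so it suffices to prove injectivity. Suppose $k\neq0$ and $V(k)\phi=0$. Then $F(k)\phi=0$ by (1). Thus $R_0(k)\phi$ vanishes in $\Omega$ and, by Lemma 5, in $E$. Hence $\phi=0$.

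By analytic Fredholm theory, $V(z)^{-1}$ is holomorphic on an open set $\mathcal U\supset\mathbb R$ with discrete complement. Define $q_0(z),q_1(z):X\to X'$ by
$$
\langle q_0U,U'\rangle=\int_\Omega \big(C_0\mathbb DU:\mathbb DU'-z^2U\cdot U'\big),\qquad
\langle q_1U,U'\rangle=\int_\Omega C_1\mathbb DU:\mathbb DU'-z^2(U,U').
$$
For $z\in\mathcal U$ and $\tau\in\mathbb C$ set
$$
\mathcal E(z)=R_0(z)r^TV(z)^{-1},\qquad \Lambda(z)=V(z)^{-1}-q_0(z),\qquad T(z,\tau)=q_1(z)+\tau\Lambda(z).
$$
Here $\mathcal E(z)U$ is the outgoing extension of $U$, and $\Lambda$ plays the role of the exterior Dirichlet-to-Neumann form. Lemma 4 gives
$$
T^T=T,\qquad \overline{T(z,\tau)}=T(-\bar z,\bar\tau), \tag{4}
$$
$$
\operatorname{Im}\langle\Lambda(k)U,\bar U\rangle=-k\,\|F(k)V(k)^{-1}U\|^2\qquad(k\in\mathbb R). \tag{5}
$$
The field $u=\mathcal E(0)U$ is $a_0$-orthogonal to all fields vanishing in $\Omega$. So for real $U$,
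$$
\langle V(0)^{-1}U,U\rangle=\operatorname{Cap}_\Omega(U),\qquad \langle\Lambda(0)U,U\rangle=\int_EC_0\mathbb Du:\mathbb Du. \tag{6}
$$
These two quantities agree on $\mathcal R$, since $q_0(0)$ vanishes there.

Let $\tau>0$. By (6) and Korn's inequality, $T(0,\tau)$ is injective and coercive up to a compact operator. Hence it is invertible. Since $T(z,\tau)-T(0,\tau)$ is compact, $T(\cdot,\tau)^{-1}$ is meromorphic on $\mathcal U$.

Put $R_{\rm ext}=R_0-\mathcal E\,rR_0$. Then $rR_{\rm ext}=0$ and $R_{\rm ext}r^T=0$. From
$$
L_\tau-z^2\rho_\tau=(L_0-z^2)+r^T(\tau^{-1}q_1-q_0)r
$$
and $r\mathcal E=I$ we get
$$
(L_\tau-z^2\rho_\tau)R_{\rm ext}=I-r^T\mathcal E^T,\qquad (L_\tau-z^2\rho_\tau)\mathcal E=\tau^{-1}r^TT .
$$
Therefore, for $\operatorname{Im}z>0$ outside a countable set,
$$
R_\tau(z)=R_{\rm ext}(z)+\mathcal E(z)\,T(z,\tau)^{-1}\mathcal E(z)^T\,\tau\rho_\tau . \tag{7}
$$
This formula continues $R_\tau$ meromorphically to $\mathcal U$.

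For $f\in L^2(\Omega)$ it gives $rR_\tau f=T^{-1}\rho_1f$, and $L^2(\Omega)$ is dense in $X'$. So the resonances in $\mathcal U$ are exactly the points where $T$ is not invertible. The resonant states are the outgoing solutions $\mathcal E(z)U$ with $0\ne U\in\ker T$.

### 3.2 The Schur complement

Reductions of the following kind are standard; compare [LS, G].

Let $z_0$ be a Neumann frequency. Let $\mathcal N=\ker q_1(z_0)$, and let $Y$ be its orthogonal complement in $X$ for $(\cdot,\cdot)$. Identify $\mathcal N$ with $\mathbb C^n$ by a real orthonormal basis.

The operator $q_1(z)$ is block diagonal for $X=\mathcal N\oplus Y$. Its $\mathcal N$-block is $(z_0^2-z^2)I$, and its $Y$-block is invertible at $z_0$. So $T_{YY}$ is invertible on a complex bidisc about $(z_0,0)$. There we define the holomorphic families
$$
J=I_{\mathcal N}-\tau T_{YY}^{-1}\Lambda_{Y\mathcal N},\qquad
K=\Lambda_{\mathcal{NN}}-\tau\Lambda_{\mathcal NY}T_{YY}^{-1}\Lambda_{Y\mathcal N},\qquad
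M=(z_0^2-z^2)I+\tau K .
$$
Block elimination gives
$$
T^{-1}=T_{YY}^{-1}+JM^{-1}J^T,\qquad \ker T=J\ker M . \tag{8}
$$
The matrix $K$ is symmetric. The *multiplicity* of a resonance is its order as a zero of $\det M$.

By Rouché's theorem, for small complex $\tau$ the function $\det M$ has exactly $n$ zeros in a small fixed disc about $z_0$ if $z_0\ne0$. It has exactly $2n$ if $z_0=0$.

For $z_0=0$ we have $\mathcal N=\mathcal R$ and $K(0,0)=K_0$. By (4),
$$
K^T=K,\qquad \overline{K(z,\tau)}=K(-\bar z,\bar\tau). \tag{9}
$$
We fix $\delta$ so that the reduction and the count hold on a neighbourhood of $|z|\le2\delta$.

## 4. Analytic diagonalisation

Put $z=\varepsilon w$ and $\tau=\varepsilon^2$. Then
$$
M(\varepsilon w,\varepsilon^2)=-\varepsilon^2P(w,\varepsilon),\qquad P(w,\varepsilon)=w^2I-K(\varepsilon w,\varepsilon^2).
$$
Let $W_0=K_0^{1/2}$. Choose a disc $\mathcal D$ with real centre that contains the spectrum of $W_0$ and has closure in $\{\operatorname{Re}w>0\}$.

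**Lemma 6.** There are functions $w_j(\varepsilon)\in\mathcal D$ and $a_j(\varepsilon)\in\mathcal R$, $1\le j\le 6N$, holomorphic near $0$ and real for imaginary $\varepsilon$, such that:

1. the $w_j$ are the zeros of $\det P(\cdot,\varepsilon)$ in $\mathcal D$, with multiplicity, and $P(w_j,\varepsilon)a_j=0$;
2. the $a_j(0)$ form an orthonormal eigenbasis of $W_0$, with eigenvalues $w_j(0)$;
3. the function $\displaystyle P(w,\varepsilon)^{-1}-\sum_j\frac{a_ja_j^T}{2w_j(w-w_j)}$ is holomorphic in $w\in\mathcal D$.

*Proof.* We factor $P$ and symmetrise the linear factor, a method from the theory of self-adjoint operator functions [VM].

*Step 1: factorisation.* Write $K(z,\tau)=\sum_kK^{[k]}(\tau)z^k$, and consider the matrix equation
$$
W^2=\sum_{k\ge0}\varepsilon^kK^{[k]}(\varepsilon^2)\,W^k .
$$
At $\varepsilon=0$ it is solved by $W_0$. The linearisation there is $H\mapsto W_0H+HW_0$, which is invertible because $W_0>0$. The implicit function theorem gives a holomorphic solution $W(\varepsilon)$ with $W(0)=W_0$.

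Subtract this equation from the definition of $P$, and divide each $w^k-W^k$ by $w-W$. This gives
$$
P(w,\varepsilon)=P_1(w,\varepsilon)\,(w-W(\varepsilon)),\qquad P_1=w+W_0+O(\varepsilon).
$$
For small $\varepsilon$, the factor $P_1$ is holomorphic and invertible on $\overline{\mathcal D}$, and the spectrum of $W$ lies in $\mathcal D$.

*Step 2: the principal part.* Put $Z=\frac1{2\pi i}\oint_{\partial\mathcal D}P^{-1}dw$. The function $(w^k-W^k)(w-W)^{-1}P_1^{-1}$ is holomorphic on $\overline{\mathcal D}$. Therefore
$$
\frac1{2\pi i}\oint_{\partial\mathcal D}w^kP^{-1}\,dw=W^kZ\qquad(k\ge0). \tag{10}
$$
The function $(w-W)^{-1}Z$ has the same moments. So $P^{-1}-(w-W)^{-1}Z$ is holomorphic in $\mathcal D$. Also $Z(0)=(2W_0)^{-1}$.

*Step 3: symmetrisation.* By (9), $P$ is symmetric, and for **imaginary** $\varepsilon$ we have $\overline{P(w,\varepsilon)}=P(\bar w,\varepsilon)$. By (10) with $k=0,1$, the matrices $Z$ and $WZ$ are symmetric, and they are real for imaginary $\varepsilon$. Since $Z(0)>0$, the principal square root $Z^{1/2}$ is holomorphic and has the same two properties. Hence
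$$
B(\varepsilon)=Z^{-1/2}WZ^{1/2}=Z^{-1/2}(WZ)Z^{-1/2}
$$
is holomorphic, and it is real symmetric for imaginary $\varepsilon$. Moreover $B(0)=W_0$.

Apply Rellich's theorem to $s\mapsto B(is)$, and extend the resulting power series to complex $\varepsilon$. We obtain holomorphic $w_j,b_j$, real for imaginary $\varepsilon$, with
$$
Bb_j=w_jb_j,\qquad \sum_jb_jb_j^T=I .
$$
Consequently
$$
(w-W)^{-1}Z=Z^{1/2}(w-B)^{-1}Z^{1/2}=\sum_j\frac{(Z^{1/2}b_j)(Z^{1/2}b_j)^T}{w-w_j}.
$$
Set $a_j=(2w_j)^{1/2}Z^{1/2}b_j$. Then $Wa_j=w_ja_j$ and $a_j(0)=b_j(0)$. All three assertions follow. ∎

### Proof of Theorem 1(a) and (c)

Define
$$
z_j=\varepsilon w_j(\varepsilon),\qquad U_j=J(z_j,\varepsilon^2)a_j,\qquad \phi_j=V(z_j)^{-1}U_j,\qquad u_j=\mathcal E(z_j)U_j .
$$
All are holomorphic in $\varepsilon$. We have $e_j=a_j(0)$ and $\omega_j=w_j(0)$.

For small complex $\varepsilon\ne0$, Lemma 6 gives $6N$ zeros $z_j(\varepsilon)$ of $\det M(\cdot,\varepsilon^2)$ in $\varepsilon\mathcal D$. It gives $6N$ further zeros $z_j(-\varepsilon)$ in the disjoint disc $-\varepsilon\mathcal D$. By the count in §3.2 there are no others. This proves (a).

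By Lemma 6(3), the principal part of $M^{-1}$ in $\varepsilon\mathcal D$ is $\sum_j a_ja_j^T/(2z_j(z_j-z))$. The same holds with $-\varepsilon$ in place of $\varepsilon$. By (8), the function
$$
\mathcal H_1(z,\varepsilon)=\mathcal E(z)T(z,\varepsilon^2)^{-1}\mathcal E(z)^T-\sum_{j,\pm}\frac{u_j(\pm\varepsilon)\,u_j(\pm\varepsilon)^T}{2z_j(\pm\varepsilon)\,(z_j(\pm\varepsilon)-z)}
$$
is therefore holomorphic on $|z|\le2\delta$ for each small $\varepsilon\neq0$.

On the circle $|z|=2\delta$, it is meromorphic in $\varepsilon$, with at most a simple pole at $0$. It is even in $\varepsilon$, so this pole is absent. Cauchy's formula in $z$ now shows that $\mathcal H_1$ is jointly holomorphic in $(z,\varepsilon^2)$. By (7), (c) holds with $\mathcal H=R_{\rm ext}+\mathcal H_1\,\tau\rho_\tau$, since $\tau\rho_\tau=\rho_11_\Omega+\tau1_E$. ∎

## 5. The widths

### Proof of Theorem 1(b)

Since $w_j$ is real on the imaginary axis, its even Taylor coefficients are real and its odd ones are imaginary. Hence
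$$
z_j(\varepsilon)=\varepsilon\,\alpha_j(\varepsilon^2)-i\varepsilon^2\tilde\beta_j(\varepsilon^2) \tag{11}
$$
for convergent real power series $\alpha_j,\tilde\beta_j$.

Take $\varepsilon=\sqrt\tau>0$. Write $z_j=k-iy$ and $U=U_j$. Then $k\asymp\varepsilon$ and $(U,\bar U)=1+O(\varepsilon)$. Put $\Phi=F(k)V(k)^{-1}U$.

Take the imaginary part of $\langle T(z_j,\tau)U,\bar U\rangle=0$. Using $\Lambda(z_j)=\Lambda(k)+O(|y|)$ and (5), we find
$$
2ky\,(U,\bar U)=\tau k\|\Phi\|^2+O(\tau|y|).
$$
Therefore
$$
y=\tfrac12\tau\|\Phi\|^2\,(1+O(\varepsilon)). \tag{12}
$$

For small $\varepsilon$ we have $\Phi\ne0$. Otherwise Lemma 5 would give $\mathcal E(k)U=0$ in $E$ along a sequence $\varepsilon\to0$. In the limit, $\mathcal E(0)e_j=0$ in $E$. But by (6) this field has energy $\omega_j^2>0$ in $E$.

Now consider the holomorphic function $F_j(\varepsilon)=F(z_j)\phi_j$. By (12),
$$
F_j-\Phi=O(y)=O(\tau\|\Phi\|^2).
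$$
So (12) also holds with $F_j$ in place of $\Phi$, and $F_j\not\equiv0$. Comparing with (11) proves (b), with $\tilde\beta_j=\tau^{m_j-1}\beta_j$ and
$$
F_j(\varepsilon)=\varepsilon^{m_j-1}f_j+O(\varepsilon^{m_j}),\qquad f_j\ne0,\qquad \beta_j(0)=\tfrac12\|f_j\|^2. \tag{13}
$$
∎

### Proof of Theorem 1(d)

On $L^2(\Omega,\rho_1dx)$ let $\Pi_j(\varepsilon)f=(U_j,f)\,U_j$. The $\Pi_j(0)$ are orthogonal projections with mutually orthogonal ranges. Drop the index $j$ and write $\Pi^\pm=\Pi(\pm\sqrt\tau)$. Then
$$
\sum_\pm\frac{\Pi^\pm}{2z^\pm(z^\pm-z)}=\frac{(z^-)^2\Pi^++(z^+)^2\Pi^--z\,(z^-\Pi^++z^+\Pi^-)}{2z^+z^-\,(z-z^+)(z-z^-)} .
$$
The following three expressions are even in $\varepsilon$, so
$$
(z^-)^2\Pi^++(z^+)^2\Pi^-=2\omega^2\tau\,\Pi(0)+O(\tau^2),
$$
$$
z^-\Pi^++z^+\Pi^-=O(\tau),\qquad z^+z^-=-\omega^2\tau+O(\tau^2).
$$
Part (c) now gives
$$
1_\Omega R_\tau(z)1_\Omega=-\sum_j\frac{\Pi_j(0)+O(\tau+|z|)}{(z-z_j^+)(z-z_j^-)}+O(1).
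$$
The denominators are $O(\tau+|z|^2)$, so the first formula follows.

For the second, write $z_j^\pm=\pm k_j-iy_j$. For real $k$,
$$
|k-z_j^+|^2|k-z_j^-|^2=(k^2-k_j^2+y_j^2)^2+4k_j^2y_j^2 .
$$
Its minimum is $(2k_jy_j)^2$, attained at $k=O(\sqrt\tau)$. For $|k|\ge C\sqrt\tau$ with $C$ large, the norm is $O(\tau^{-1})$, which is smaller than the peak. Now apply (b). ∎

**Remark.** The proof of Theorem 1 applies unchanged to the scalar acoustic problem. One replaces $\mathbb D$ by $\nabla$, rigid motions by constants, and $6N$ by $N$. This removes the simplicity assumption from the analyticity result of [FA].

### Multipoles

Put $I_{j,k}(\theta,\varepsilon)=\int(\theta\cdot x)^k\phi_j(\varepsilon)\,dx\in\mathbb C^3$. Expanding the exponential gives
$$
4\pi F_j(\varepsilon)=\sum_{k\ge0}\frac{(-iz_j(\varepsilon))^k}{k!}\,S^{k+3/2}\,I_{j,k}(\theta,\varepsilon). \tag{14}
$$

**Lemma 7.** Suppose that, for all small $\varepsilon$, $\phi_j(\varepsilon)$ annihilates every polynomial vector field of degree at most $m-2$. Then $m_j\ge m$. Equality holds if and only if $\langle\phi_j(0),h\rangle\ne0$ for some polynomial field $h$ of degree $m-1$.

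*Proof.* The terms of (14) with $k\le m-2$ vanish. The coefficient of $\varepsilon^{m-1}$ is an invertible matrix times $I_{j,m-1}(\theta,0)$. The powers $(\theta\cdot x)^{m-1}$ span the homogeneous polynomials of degree $m-1$. Apply (13). ∎

### Proof of Theorem 2(a)

We have $\phi_j(0)=V(0)^{-1}e_j$. By (6),
$$
\langle\phi_j(0),g\rangle=\omega_j^2(e_j,g)\qquad(g\in\mathcal R). \tag{15}
$$
Taking $g$ constant gives $4\pi F_j(0)=\omega_j^2S^{3/2}p_j$. With (13), this proves the criterion for $m_j=1$ and the formula for $\beta_j(0)$.

If $m_j\ge2$, then $e_j$ is orthogonal to the three-dimensional space of global translations. The $e_j$ form an orthonormal basis of $\mathcal R$, so at least three exponents equal $1$.

Now suppose $m_j\ge3$. Then
$$
0=4\pi F_j'(0)=S^{3/2}\,\partial_\varepsilon I_{j,0}(\theta,0)-i\omega_jS^{5/2}I_{j,1}(\theta,0).
$$
The first term is even in $\theta$ and the second is odd. So both vanish, and $\phi_j(0)$ annihilates all affine fields. By (15), $e_j$ is orthogonal to the six-dimensional space of global rigid motions. Hence at most $6N-6$ exponents exceed $2$. ∎

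## 6. Every exponent occurs

In this section both materials are homogeneous and isotropic. The host has Lamé constants $\lambda_0,\mu_0$. We write $\mathbf n=(0,0,1)$.

### 6.1 Symmetry

Let $G\subset O(3)$ be a compact group preserving $\Omega$. It acts on fields by $(\pi_gu)(x)=g\,u(g^{-1}x)$. Let $\Theta$ be a real linear combination, or integral, of the $\pi_g$ with $\Theta^T=\Theta$.

The operators $V,T,J,K$ commute with all $\pi_g$. By (10), so do $Z$, $WZ$ and $B$. In Lemma 6 we may therefore apply Rellich's theorem separately in each eigenspace of the real symmetric operator $\Theta|_{\mathcal R}$. This gives
$$
\Theta\,\phi_j(\varepsilon)=\vartheta_j\,\phi_j(\varepsilon)\quad\text{for all }\varepsilon, \tag{16}
$$
where the $\vartheta_j$ are the eigenvalues of $\Theta|_{\mathcal R}$, with multiplicity. Consequently $\phi_j(\varepsilon)$ annihilates every polynomial eigenfield of $\Theta$ whose eigenvalue differs from $\vartheta_j$.

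This choice does not affect the list of exponents, which is determined by the resonances.

### 6.2 Proof of Theorem 2(b)

If $\Omega=-\Omega$, take $\Theta=\pi_{-I}$. Constant fields have eigenvalue $-1$, so $\vartheta_j=1$ implies $m_j\ge2$. The rotations $b\times x$ have eigenvalue $1$. So at least three $e_j$ with $\vartheta_j=1$ are not orthogonal to all rotations. By the proof of Theorem 2(a), these have $m_j=2$.

Now let $\Omega$ be two equal balls centred at $\pm d\,\mathbf n$. Take $G=O(2)\times O(1)$ and $\Theta=\int_G\det(g)\,\pi_g\,dg$. This is the projection onto the fields
$$
\psi(\varrho,x_3)\,\mathbf n\times x,\qquad \varrho=(x_1^2+x_2^2)^{1/2},\qquad \psi\text{ odd in }x_3 .
$$
Its range in $\mathcal R$ is spanned by $U=\operatorname{sgn}(x_3)\,\mathbf n\times x$. So some $e_j$ is a multiple of $U$. Since $\Theta$ annihilates all affine fields, so does $\phi_j(\varepsilon)$. By Lemma 7 it remains to show that
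$$
\langle V(0)^{-1}U,h\rangle\neq0\qquad\text{for }h=x_3\,\mathbf n\times x .
$$

We use the classical identification of axisymmetric torsion with potential theory in $\mathbb R^5=\mathbb R^4\times\mathbb R$. Take two balls in $\mathbb R^5$, of the same radius as before, centred at $(0,\pm d)$. Let $\psi(\varrho,x_3)$ equal $\pm1$ on these balls, be harmonic outside them, and decay at infinity. Here $\varrho$ is the radial variable in $\mathbb R^4$. By the maximum principle and Hopf's lemma, $-\Delta\psi$ is a positive measure on the upper sphere and a negative measure on the lower one.

The field $u=\psi\,\mathbf n\times x$ on $\mathbb R^3$ lies in $\dot H^1$, equals $U$ in $\Omega$, and is divergence free. In $E$ it satisfies
$$
\Delta u=(\psi_{\varrho\varrho}+3\varrho^{-1}\psi_\varrho+\psi_{x_3x_3})\,\mathbf n\times x=0 .
$$
Hence $u=\mathcal E(0)U$. For a compactly supported field $v=\psi_1(\varrho,x_3)\,\mathbf n\times x$,
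$$
a_0(u,v)=\mu_0\int_{\mathbb R^3}\varrho^2\,\nabla\psi\cdot\nabla\psi_1=\frac{\mu_0}\pi\int_{\mathbb R^5}\nabla\psi\cdot\nabla\psi_1 .
$$
Choosing $\psi_1=x_3$ near the balls gives
$$
\langle V(0)^{-1}U,h\rangle=\frac{\mu_0}\pi\int x_3\,d(-\Delta\psi)>0 .
$$
So $m_j=3$. ∎

### 6.3 Proof of Theorem 2(c)

That ring symmetry suppresses radiation is familiar in physics; see for example [MHR]. We obtain a symmetry of high order with only $N$ components by twisting $N$ closed strands around one another. Small ellipsoidal beads on the strands let us prove that the first permitted multipole is nonzero.

Let $\ell=m+1$, and let $Q$ be the rotation by $2\pi/(N\ell)$ about $\mathbf n$. In cylindrical coordinates $(\varrho,t,x_3)$ define the disjoint closed curves
$$
\Sigma_k:\quad \varrho=1+\tfrac12\cos\Big(\ell t-\frac{2\pi k}N\Big),\quad x_3=\tfrac12\sin\Big(\ell t-\frac{2\pi k}N\Big),\qquad k\in\mathbb Z/N .
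$$
Then $Q\Sigma_k=\Sigma_{k+1}$. For $0\le p<N\ell$, the point $y_p=Q^p(\tfrac32,0,0)$ lies on $\Sigma_p$.

Let $D=\{x_1^2/4+x_2^2+x_3^2<1\}$. The *beads* are the sets $D_p=y_p+\eta\,Q^pD$, with $\eta>0$ small. Each bead is crossed by its own curve in one nearly straight arc and misses the other curves and beads.

Let $\Omega_0$ be the union of the beads on $\Sigma_0$ and a much thinner tube about $\Sigma_0$. Smooth its edges, $Q^N$-invariantly, by adding a little material. Then $\Omega_0$ is a smooth solid torus. Put $\Omega=\bigcup_{k=0}^{N-1}Q^k\Omega_0$. This set is $Q$-invariant, has $N$ congruent components, and has connected exterior. For fixed $\eta$, it can be placed inside any given neighbourhood of
$$
\mathcal K_\eta=\bigcup_k\Sigma_k\cup\bigcup_p\overline{D_p}.
$$

**Step 1: the selection rule.** The operator $\pi_Q$ permutes the components cyclically. On the rigid motions of $\Omega_0$, the operator $\pi_Q^N$ has eigenvalues $1$ and $e^{\pm2\pi i/\ell}$, each twice. So the eigenvalues of $\pi_Q$ on $\mathcal R$ are
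$$
\exp\frac{2\pi i\,(k\ell+\sigma)}{N\ell},\qquad 0\le k<N,\quad\sigma\in\{-1,0,1\},
$$
each twice.

Take $\Theta=\frac12(\pi_Q+\pi_Q^{-1})$ in (16). Write $\vartheta_j=\cos(2\pi d_j/(N\ell))$ with integers $0\le d_j\le N\ell/2$. The $6N-6$ eigenvalues with $k\ne0$ give $d_j\ge\ell-1=m$.

Polynomial fields are spanned by products of monomials in $x_1\pm ix_2$ and $x_3$ with the vectors $(1,\pm i,0)$ and $\mathbf n$. Such a product of degree $d$ is an eigenvector of $\pi_Q$ with eigenvalue $e^{2\pi is/(N\ell)}$, where $|s|\le d+1$. Hence $\phi_j(\varepsilon)$ annihilates all polynomial fields of degree at most $d_j-2$. By Lemma 7, $m_j\ge d_j$. In particular $m_7\ge m$.

Let $h=\nabla\operatorname{Re}(x_1+ix_2)^m$. It has degree $m-1$, and $\Theta h=\cos(2\pi m/(N\ell))\,h$. Let $U$ be a fixed smooth real field equal to $(1,0,0)$ near $\Sigma_0$ and to $0$ near the other curves. For small beads and thin tubes, $U|_\Omega\in\mathcal R$. We shall arrange that
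$$
\langle V(0)^{-1}U,h\rangle\ne0. \tag{17}
$$
Expanding $U$ in the basis $e_j$ then gives an index $j$ with $\langle\phi_j(0),h\rangle\ne0$. For this index $d_j=m$, and so $m_j=m$ by Lemma 7. Since $m_6\le2<m$, it follows that $m_7=m$.

**Step 2: one bead.** Let $\nu$ be the image on $\partial D$, under $\operatorname{diag}(2,1,1)$, of the uniform probability measure on $\mathbb S^2$. By Archimedes' theorem, its image under $x\mapsto\theta\cdot x$ is uniform on $[-s(\theta),s(\theta)]$, where $s(\theta)=(1+3\theta_1^2)^{1/2}$.

For $x\in D$ we have $|\theta\cdot x|<s(\theta)$. Applying (2) to mollifications of $\nu b$, with $b\in\mathbb R^3$, we get
$$
R_0(0)(\nu b)=\Gamma^{-1}b\ \text{ in }D,\qquad \Gamma^{-1}:=\frac1{16\pi^2}\int_{\mathbb S^2}\frac{A(\theta)^{-1}}{s(\theta)}\,d\theta .
$$
Hence $\operatorname{Cap}_D(b)=b\cdot\Gamma b$.

Here $A(\theta)^{-1}=\mu_0^{-1}I-c\,\theta\theta^T$ with $c=\mu_0^{-1}-(\lambda_0+2\mu_0)^{-1}>0$. So $\Gamma$ is diagonal. Exchanging $\theta_1$ and $\theta_2$ shows that
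$$
\int\frac{\theta_1^2-\theta_2^2}{s(\theta)}\,d\theta=\frac12\int(\theta_1^2-\theta_2^2)\Big[(1+3\theta_1^2)^{-1/2}-(1+3\theta_2^2)^{-1/2}\Big]d\theta<0 .
$$
Therefore $\Gamma_{11}\ne\Gamma_{22}$. Put $\Gamma_p=Q^p\Gamma Q^{-p}$.

**Step 3: the capacity is carried by the beads.** Let $f$ be a smooth real field. Put $b_p=f(y_p)$ and $c(f)=\sum_pb_p\cdot\Gamma_pb_p$. We claim that, given $\kappa>0$, for all small $\eta$ and all $\Omega$ as above lying in a small enough neighbourhood of $\mathcal K_\eta$,
$$
|\operatorname{Cap}_\Omega(f)-\eta\,c(f)|\le\kappa\eta. \tag{18}
$$

*Lower bound.* Let $\nu_p$ be the image of $\nu$ on $\partial D_p$. Put $\phi=\eta\sum_p\nu_p\Gamma_pb_p$ and $v=R_0(0)\phi$. The kernel of $R_0(0)$ is the Kelvin matrix, which is homogeneous of degree $-1$. So the $p$-th summand of $v$ equals $b_p$ on $D_p$ and is $O(\eta)$ on the other beads.

For any real $u\in\dot H^1$ equal to $f$ in $\Omega$, both $a_0(v,v)=\langle\phi,v\rangle$ and $a_0(u,v)=\langle\phi,f\rangle$ therefore equal $\eta\,c(f)+O(\eta^2)$. Hence
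$$
a_0(u,u)\ge2a_0(u,v)-a_0(v,v)=\eta\,c(f)+O(\eta^2).
$$

*Upper bound.* Dilate slightly, mollify and truncate the minimiser for $\operatorname{Cap}_{Q^pD}(b_p)$. This gives $v_p\in C_c^\infty$, equal to $b_p$ near $Q^p\overline D$, with $\sum_pa_0(v_p,v_p)\le c(f)+\kappa/3$. Let $\chi\in C_c^\infty$ equal $1$ on $|x|\le3$, and put
$$
u(x)=\sum_p\Big[v_p\Big(\frac{x-y_p}\eta\Big)+\chi\Big(\frac{x-y_p}\eta\Big)\big(f(x)-b_p\big)\Big].
$$
For small $\eta$ the summands have disjoint supports, and $u=f$ near all closed beads. The terms containing $\chi$ have bounded gradient on a set of volume $O(\eta^3)$. So $a_0(u,u)\le\eta\,(c(f)+2\kappa/3)$ for small $\eta$.

Fix such an $\eta$. A logarithmic cutoff in the distance to the curves gives Lipschitz functions $\zeta$, supported in a fixed ball and equal to $1$ near $\bigcup_k\Sigma_k$, with arbitrarily small $H^1$ norm. The field $u+\zeta(f-u)$ equals $f$ near $\mathcal K_\eta$. For suitable $\zeta$ its energy is at most $\eta\,(c(f)+\kappa)$. This proves (18).

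**Step 4: proof of (17).** Apply (18) to $U+h$ and $U-h$, and polarise using (6). This gives
$$
\Big|\langle V(0)^{-1}U,h\rangle-\eta\sum_{y_p\in\Sigma_0}U(y_p)\cdot\Gamma_ph(y_p)\Big|\le\kappa\eta .
$$
The points $y_p\in\Sigma_0$ have $\varrho=\frac32$ and angles $t\in\frac{2\pi}\ell\mathbb Z$. At these angles $mt\equiv-t \pmod{2\pi}$. In the cylindrical frame at $y_p$ we therefore have
$$
\Gamma_p=\Gamma,\qquad U=(\cos t,-\sin t,0),\qquad h=m(\tfrac32)^{m-1}(\cos t,\sin t,0).
$$
Since $\ell\ge3$, the sum equals
$$
m(\tfrac32)^{m-1}\sum_t\big(\Gamma_{11}\cos^2t-\Gamma_{22}\sin^2t\big)=m(\tfrac32)^{m-1}\,\frac\ell2\,(\Gamma_{11}-\Gamma_{22})\ne0 .
$$
Choose $\kappa$ smaller than the absolute value of this number. Then choose $\eta$ small, and finally the tubes thin. This gives (17) and completes the proof of Theorem 2. ∎

## 7. Proof of Theorem 3

On a compact subset of $\mathcal U$ containing no Neumann frequency, $q_1(z)$ is invertible. So $T(z,\tau)$ is invertible there for small $\tau$. This proves the first statement. The count near $z_0$ was obtained in §3.2.

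Let $U\in H_0^1(\Omega)$, with zero extension $U^0$. Then $(L_0-z^2)U^0=r^Tq_0(z)U$. Applying $rR_0(z)$ gives $V(z)q_0(z)U=U$, first for $\operatorname{Im}z>0$ and then for all $z$. Thus $\Lambda(z)U=0$.

So $K(z,\tau)$ annihilates $\mathcal N_0=\mathcal N\cap H^1_0(\Omega)$. This space has a real basis and $K$ is symmetric. Hence $K=0\oplus K'$ on $\mathcal N_0\oplus\mathcal N_0^\perp$. The first block gives the resonance $z_0$ with multiplicity $n_0$.

In the second block put $z=z_0+\tau\zeta$. The resonance condition becomes
$$
\det\big(K'(z_0+\tau\zeta,\tau)-(2z_0\zeta+\tau\zeta^2)I\big)=0 ,
$$
which is holomorphic in $(\zeta,\tau)$. By the Weierstrass preparation theorem and Puiseux's theorem, it has $n-n_0$ convergent Puiseux solutions $\zeta=c+O(\tau^{1/n})$. Here $2z_0c$ runs over the eigenvalues of $K'(z_0,0)$. By the count, there are no other resonances near $z_0$.

Let $a\in\mathcal N_0^\perp$ be a corresponding eigenvector with $(a,\bar a)=1$. By (5),
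$$
\operatorname{Im}c=-\tfrac12\|F(z_0)V(z_0)^{-1}a\|^2 .
$$
If this vanished, Lemma 5 would give $\mathcal E(z_0)a=0$ in $E$. Then $a\in H^1_0(\Omega)$, so $a\in\mathcal N_0$, a contradiction. Hence $\operatorname{Im}c<0$.

Finally, suppose that $C_1$ and $\rho_1$ are constant on each component, and let $a\in\mathcal N_0$. Restrict $a$ to one component and extend it by zero. Since both its displacement and its traction vanish on the boundary, the result is a compactly supported solution of a constant-coefficient elliptic system on $\mathbb R^3$. It is real-analytic, hence zero. So $n_0=0$. ∎
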